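\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tD}{\tilde D}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Essential bilinear equations in Darboux transformations]{Essential bilinear equations in Darboux transformations of the KP, modified KP and BKP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Cheng derived families of bilinear identities for the tau functions in Darboux chains of the KP, modified KP and BKP hierarchies, and asked which of them are essential. We show that in each hierarchy one Hirota equation is enough. Two solutions of the KP hierarchy are joined by $n$ differential and $k$ integral Darboux transformations if and only if they have tau functions with $s_{((n+1)^{k+1})}(\tD)\,\tau\cdot\tau'=0$, where $s_{((n+1)^{k+1})}$ is a rectangular Schur polynomial. For $n$ steps in the BKP hierarchy the rectangle is replaced by the staircase $(n+1,n,\dots,1)$, and for the modified KP hierarchy the equation has two rectangular terms. The results hold for formal tau functions without any genericity assumption, and the remaining freedom, an exponential factor, is determined exactly. In the KP and BKP cases no Hirota equation of lower weight holds on all such chains.
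\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The KP hierarchy and its relatives can be written as bilinear residue identities for tau functions \cite{DKJM,JM,Sato}. Such an identity depends on two independent sets of times, and it expands into infinitely many Hirota equations. Darboux transformations \cite{CSY,OR} act on a tau function by multiplying it by an eigenfunction or an adjoint eigenfunction. They are of differential or integral type, written $T_d,T_i$ for the KP hierarchy and $T_D,T_I$ for the modified KP hierarchy (Kupershmidt--Kiso version). The BKP hierarchy has only one type.

Yang and Cheng \cite{YC} used free Fermions to derive residue identities for arbitrary chains of these transformations in the three hierarchies. They prove their identities as necessary conditions. Most of the identities contain intermediate tau functions, and some contain remainders with unspecified coefficients. In their last section they ask which bilinear equations are essential for determining the transformed tau functions.

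Some converse results are known. Helminck and van de Leur \cite{HL} proved that two points of the Segal--Wilson Grassmannian are joined by Darboux transformations when their intersection has finite codimension. Chains of $T_d$ alone are described by the modified KP identities \cite{JM,HL,KL}. More recently, Zabrodin \cite{Z} revisited the KP and BKP chains in bilinear form. Prokofev and Zabrodin \cite{PZ} formulated the Schwarzian KP hierarchy, which corresponds to one $T_d$ and one $T_i$, as a residue identity for two KP tau functions. Each of these descriptions uses either the Grassmannian or a whole generating identity.

We prove that a single partial differential equation between the two ends suffices, whatever the length of the chain. Let $s_\mu$ be the Schur polynomials and $\tD=(D_1,D_2/2,\dots)$ the scaled Hirota derivatives. For $n$ differential and $k$ integral steps, or $n$ steps in the BKP case, the equations are
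\begin{align}
\text{KP:}\quad& s_{((n+1)^{k+1})}(\tD)\,\tau\cdot\tau'=0,\label{eqKP}\\
\text{modified KP:}\quad& s_{(n^{k+1})}(\tD)\,\tau_1\cdot\tau_0'=(-1)^k s_{((n+1)^{k})}(\tD)\,\tau_0\cdot\tau_1',\label{eqmKP}\\
\text{BKP:}\quad& s_{(n+1,n,\dots,1)}(\tD)\,\tau\cdot\tau'=0.\label{eqBKP}
\end{align}
Two Lax operators are joined by such a chain if and only if they have tau functions satisfying the corresponding equation. The precise statements are Theorems \ref{thKP}, \ref{thmKP} and \ref{thBKP}. Thus, up to an exponential factor which does not change the Lax operator, one equation in finitely many variables produces the intermediate tau functions, and with them all the identities of \cite{YC}. The necessity of \eqref{eqKP} follows from \cite{YC}, and its first cases are classical \cite{JM}. Our main contribution is sufficiency.

The proof resembles Kronecker's criterion for a power series to be rational. Each equation says that one determinant vanishes, so that the two wave functions satisfy a Pad\'e approximation problem to one order more than expected. A rigidity lemma then shows that the approximation is exact up to a series with constant coefficients. The operators in that lemma are modelled on the generating forms of the auxiliary linear problems discussed by Takasaki \cite{T}. It is well known that powers of a vertex operator produce rectangular Schur polynomials; see \cite{IY}. A characterization by one equation up to an exponential factor occurs, for a different problem, in the work of Krichever and Zabrodin on the CKP hierarchy \cite{KZ}.

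Section 2 collects the known facts that we use and proves two general lemmas. Sections 3--5 treat the KP, modified KP and BKP hierarchies in turn, each with examples. Section 6 contains conclusions and discussions.

\section{Preliminaries on the KP, modified KP and BKP hierarchies}
We first fix the notation and recall the three hierarchies. Then we prove a lemma on the rank of a kernel and the rigidity lemma, which are common to the three cases.

\subsection{Notation}
Let $t=(t_1=x,t_2,t_3,\dots)$. In the BKP case only odd times are present, and sums over times run over odd indices. We put $\kappa=1$ in the KP and modified KP cases and $\kappa=2$ in the BKP case. Let $\K$ be the fraction field of $\C[[t]]$, $\pa_j=\pa/\pa t_j$ and $\pa=\pa_1$. An element $f/g\in\K$ killed by all $\pa_j$ lies in $\C$, since Taylor's formula gives $f(y)g(t)=f(t)g(y)$. \emph{Tau functions are nonzero elements of $\C[[t]]$.} They may vanish at $t=0$.

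Write $\xi(t,z)=\sum_jt_jz^j$, $[z]=(z^j/j)_j$, $\tilde\pa=(\pa_j/j)_j$, $\tD=(D_j/j)_j$ and
\[
P(D)f\cdot g=P(\pa_y)f(t+y)g(t-y)|_{y=0}.
\]
The Schur polynomial of a partition $\mu$ with $l(\mu)$ parts is $s_\mu=\det(p_{\mu_i-i+j})$, where $e^{\xi}=\sum_ip_i(t)z^i$. It contains only the $t_j$ with $j<\mu_1+l(\mu)$. The partition $(n^k)$ has $k$ parts equal to $n$, and $s_{(n^k)}=1$ if $nk=0$. For $\delta_n=(n,n-1,\dots,1)$, the polynomial $s_{\delta_n}$ contains only odd times.

Let $H=\C((z^{-1}))$ and $M=\K((z^{-1}))e^{\xi(t,z)}$, and let $\Res$ denote the coefficient of $z^{-1}$. A series $(cz^p+\text{lower terms})e^{\pm\xi}$ with $c\ne0$ has \emph{order} $p$ and \emph{leading coefficient} $c$, and $\ord0=-\infty$. The operator $\pa$ raises the order by exactly one. After denominators are cleared, the wave functions below and their derivatives are power series in $t$ with coefficients in $H$. Linear functionals on $H$ are applied to them coefficientwise, and this commutes with the action of $\K[\pa]$. By a \emph{linear system} we mean equations $\pa_jf=C_jf$, one for each time, with $C_j\in\K[\pa]$.

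\subsection{Basic facts on the three hierarchies}
The facts in this subsection are standard; see \cite{DKJM,JM} and \cite[Section 2]{YC}.

A KP tau function $\tau$ is defined by the identity
\begin{equation}\label{bilKP}
\Res\psi(t,z)\psi^*(y,z)=0,\qquad \psi=\frac{\tau(t-[z^{-1}])}{\tau(t)}e^{\xi},\quad \psi^*=\frac{\tau(t+[z^{-1}])}{\tau(t)}e^{-\xi}.
\end{equation}
The wave functions solve the linear systems $\pa_j\psi=(L^j)_{\geq0}\psi$ and $\pa_j\psi^*=-(L^j)^*_{\geq0}\psi^*$, where $L$ is the Lax operator. With $V(z)=\prod_{a<b}(z_b-z_a)$, one has the addition formula \cite{AvM,N}
\begin{equation}\label{add}
\det\big(\pa^{i-1}\psi(t,z_a)\big)_{i,a=1}^k=V(z)\,\frac{\tau(t-\sum_a[z_a^{-1}])}{\tau(t)}\,e^{\sum_a\xi(t,z_a)}.
\end{equation}
Applying it to the tau function $\tau(-t)$ gives the corresponding formula for $\psi^*$.

The Sato Grassmannian consists of the subspaces $U\subset H$ for which $U\to H/z^{-1}\C[[z^{-1}]]$ has finite-dimensional kernel and cokernel. Let $U_\tau$ be the span of the Taylor coefficients of $\tau\psi$. By Sato's theorem \cite{Sato,KNTY}, $\tau\mapsto U_\tau$ is a bijection from KP tau functions modulo scalars to the points of index zero. The Taylor coefficients of $\tau\psi^*$ span the annihilator $U_\tau^\perp$ for the pairing $\Res uv$, and $U_\tau^{\perp\perp}=U_\tau$.

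A tau pair $(\tau_0,\tau_1)$ of the modified KP hierarchy is defined by
\begin{equation}\label{bilmKP}
\Res w(t,z)w^*(y,z)=1,\qquad w=\frac{\tau_0(t-[z^{-1}])}{\tau_1(t)}e^{\xi},\quad w^*=\frac{\tau_1(t+[z^{-1}])}{z\,\tau_0(t)}e^{-\xi}.
\end{equation}
Equivalently, $\tau_0$ is a KP tau function and $\Phi=\tau_1/\tau_0$ is one of its eigenfunctions. Then $\tau_1$ is also a KP tau function, and the KP wave functions of $\tau_0$ and $\tau_1$ satisfy
\begin{equation}\label{miura}
w=\psi_0/\Phi,\qquad \pa w=z\psi_1/\Phi,\qquad w^*=z^{-1}\Phi\psi_1^*,\qquad \pa w^*=-\Phi\psi_0^*.
\end{equation}
Both $w$ and $1$ solve $\pa_jf=(\mathcal L^j)_{\geq1}f$, where $\mathcal L$ is the Lax operator of the pair. Likewise, $w^*$ and $1$ solve a common linear system.

A BKP tau function is defined by
\begin{equation}\label{bilBKP}
\Res z^{-1}\psi(t,z)\psi(y,-z)=1,\qquad \psi=\frac{\tau(t-2[z^{-1}])}{\tau(t)}e^{\xi},
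\end{equation}
and $\psi$ solves a linear system in the odd times.

We call $\exp\big(\sum_{j\geq j_0}c_jt_j\big)$, with $c_j\in\C$, a \emph{gauge factor of level $j_0$}. Multiplying a tau function, or both members of a tau pair, by a gauge factor gives another solution with the same Lax operator. It multiplies $\psi$ or $w$ by $\exp\big(-\kappa\sum_jc_jz^{-j}/j\big)$.

\subsection{Kernels of finite rank}
Call $K(t,y)$ a \emph{kernel} if $\sigma(t)\rho(y)K\in\C[[t,y]]$ for some nonzero power series $\sigma,\rho$, and $K$ solves a linear system in $t$ and a linear system in $y$. Its \emph{rank} $\rk K\leq\infty$ is the rank of the matrix of Taylor coefficients of $\sigma\rho K$, with rows indexed by the monomials in $t$ and columns by those in $y$. It does not depend on $\sigma,\rho$. Put
\[
\Delta_p(K)=\det\big(\pa_{t_1}^i\pa_{y_1}^jK|_{y=t}\big)_{0\leq i,j<p},\qquad\Delta_0(K)=1.
\]

\begin{lemma}\label{lemrank}
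Let $K$ be a kernel of rank $r$.
\begin{itemize}
\item[(i)] If $r<\infty$, then $\Delta_r(K)\neq0$, and $\Delta_p(K)=0$ for $p>r$.
\item[(ii)] If a nonzero $B\in\K[\pa]$, acting in $t$, kills $K$, then $r\leq\ord B$.
\end{itemize}
\end{lemma}
\begin{proof}
Solutions $f_1,\dots,f_p\in\K$ of a linear system which are independent over $\C$ have a nonzero Wronskian. Otherwise they are dependent over the field $\ker\pa$. Take a shortest relation $\sum c_af_a=0$ over this field, with one coefficient equal to $1$. Applying $\pa_j-C_j$ gives the shorter relation $\sum(\pa_jc_a)f_a=0$. Hence all $c_a$ lie in $\C$, a contradiction.

The Taylor coefficients of $\rho(y)K$ with respect to $y$ span an $r$-dimensional space of solutions of the system in $t$. In (ii) the operator $B$ kills this space, so $r\leq\ord B$. In (i) we can write $K=\sum_{a=1}^rf_a(t)g_a(y)$, where the $f_a$ and the $g_a$ are independent solutions of the two systems. So the matrix in $\Delta_p(K)$ has rank at most $r$, and $\Delta_r(K)$ is a product of two nonzero Wronskians.
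\end{proof}

\subsection{A rigidity lemma}
Let $N\subset M\oplus M$ be a $\K$-subspace which is stable under all $\pa_j$, and put
\[
N(p,q)=\{(\phi,\eta)\in N:\ \ord\phi\leq p,\ \ord\eta\leq q\}.
\]

\begin{lemma}\label{lemrigid}
Suppose that $N(p-1,q+\kappa)=0$. Then every nonzero $(\phi,\eta)\in N(p,q)$ satisfies
\[
\ord\phi=p,\qquad \eta=g(z)\phi\quad\text{with}\quad g\in z^{q-p}\C[[z^{-1}]].
\]
\end{lemma}
\begin{proof}
We have $\ord\phi=p$ because $N(p-1,q)=0$. Let $\epsilon$ be a formal parameter and let $\Theta=\exp(-\kappa\sum_j\epsilon^j\pa_j/j)$ be the shift $t\mapsto t-\kappa[\epsilon]$. Each coefficient of $\Theta$ in $\epsilon$ is a polynomial in the $\pa_j$, so $\Theta N\subset N[[\epsilon]]$. For $f\in\K((z^{-1}))$,
\[
\Theta(fe^{\xi})=\frac{1-\epsilon z}{\omega}\,\Theta(f)e^{\xi},\qquad
\omega=\begin{cases}1,&\kappa=1,\\ 1+\epsilon z,&\kappa=2.\end{cases}
\]
Consider the operators
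\[
\mathcal D=\omega\big((a_0+a_1\pa)\Theta+b_0+b_1\pa\big),\qquad a_i,b_i\in\K[[\epsilon]],
\]
where we require $a_1=0$ if $\kappa=1$. Such an operator maps $M$ to $\K[[\epsilon]]((z^{-1}))e^\xi$ and raises the order by at most $\kappa$. The condition $\ord\mathcal D\phi\leq p-1$ consists of $\kappa+1$ homogeneous linear equations for the $\kappa+2$ free coefficients. Fix a nontrivial solution.

The pair $(\mathcal D\phi,\mathcal D\eta)$ lies in $\omega N[[\epsilon]]$, and $\omega\equiv1$ modulo $\epsilon$. If the pair were nonzero, its lowest nonzero coefficient in $\epsilon$ would lie in $N(p-1,q+\kappa)$. Therefore $\mathcal D\phi=\mathcal D\eta=0$.

Now let $\chi\in M$ be any nonzero solution of $\mathcal D\chi=0$, with leading coefficient $c$. The highest power of $z$ gives $a\,\Theta c=b\,c$, where
\[
(a,b)=\begin{cases}(\epsilon a_0,b_1),&\kappa=1,\\ (a_1,b_1),&\kappa=2,\ (a_1,b_1)\neq(0,0),\\ (a_0,b_0),&\kappa=2,\ (a_1,b_1)=(0,0).\end{cases}
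\]
In each case $(a,b)\neq(0,0)$. For $\kappa=1$ this is because we would otherwise have $\mathcal D\phi=b_0\phi\ne0$. So $\Theta c/c$ is the same for all nonzero solutions. The quotient of the leading coefficients of two solutions is therefore fixed by $\Theta$. It is then killed by $\log\Theta$, hence by every $\pa_j$, and so it lies in $\C$.

Since $\mathcal D$ commutes with multiplication by $z$, we can lower the order of $\eta$ by subtracting a constant multiple of some $z^i\phi$ with $i\leq q-p$, and the difference is again a solution. Repeating this step gives the series $g$.
\end{proof}

\section{The Darboux chains of the KP hierarchy}
We first express the existence of a chain as a bound on the rank of a kernel. Next we identify the determinants of this kernel with Hirota expressions and prove the main theorem. Examples come last.

\subsection{Darboux chains in the Grassmannian}
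By the spectral representation \cite{ANP,YC}, the eigenfunctions of $\tau$ are the functions $\Phi=\ell(\psi)$, where $\ell$ is a linear functional on $U_\tau$. For $\ell\neq0$, the transformation $T_d(\Phi)=\Phi\pa\Phi^{-1}$ replaces $\tau$ by $\Phi\tau$, and $zU_{\Phi\tau}=\ker\ell$. The transformations $T_i$ are the inverses of the $T_d$. This is the geometric description of \cite{HL}, and in Fermionic terms it is the multiplication of $\tau$ by one field \cite[Subsection 3.1]{YC}.

A \emph{chain of type $(n,k)$} from $\tau$ to $\tau'$ consists of $n$ steps $T_d$ and $k$ steps $T_i$, in any order, taking $\tau$ to a constant multiple of $\tau'$. We call the type \emph{minimal} if there is no chain of type $(n-1,k-1)$ between the same ends. This is automatic when $nk=0$. Objects attached to $\tau'$ carry a prime. Put $m=n-k$ and
\[
K(t,y)=\Res z^m\psi'(t,z)\psi^*(y,z).
\]

\begin{lemma}\label{chainKP}
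A chain of type $(n,k)$ from $\tau$ to $\tau'$ exists if and only if $\rk K\leq k$.
\end{lemma}
\begin{proof}
Let $U=U_\tau$ and $U'=z^mU_{\tau'}$. The rank $r$ of $K$ is the rank of the pairing between $U'$ and $U^\perp$, so $r=\dim U'/(U\cap U')$. A chain is a sequence of subspaces from $U$ to $U'$ in which each $T_d$ passes to a hyperplane and each $T_i$ adds one dimension. Hence $r\leq k$ if a chain exists.

Conversely, let $r\leq k$. Comparing indices gives $\dim U/(U\cap U')=r+m$. As in \cite{HL}, we descend from $U$ to $U\cap U'$ and ascend to $U'$. Adding $k-r$ pairs of mutually inverse steps gives a chain of type $(n,k)$.
\end{proof}

\subsection{Rectangular Schur polynomials and approximation}
Put $F_{n,k}=s_{(n^k)}(\tD)\,\tau\cdot\tau'$ and
\[
N=\{(A\psi,\ A\psi-z^mB\psi'):\ A,B\in\K[\pa]\}.
\]
The linear systems for $\psi$ and $\psi'$ show that $N$ is stable under all $\pa_j$. Both $K$ and $N$ depend on $n,k$ only through $m$.

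\begin{proposition}\label{detKP}
For $n,k\geq0$ we have $F_{n,k}=\tau\tau'\Delta_k(K)$. Moreover, $F_{n,k}=0$ if and only if $N(n-1,-k-1)\neq0$.
\end{proposition}
\begin{proof}
The entries of $\Delta_k(K)$ are $\Res z^m\pa^i\psi'\,\pa^j\psi^*$. We use Andr\'eief's identity
\[
\det(\Res f_ig_j)=\frac1{k!}\Res_{z_1}\cdots\Res_{z_k}\det(f_i(z_a))\det(g_j(z_a)),
\]
the formula \eqref{add} for $\psi'$ and its analogue for $\psi^*$, and $V(-z)=V(z^{-1})\prod_az_a^{k-1}$. With $u=\sum_a[z_a^{-1}]$, they give
\[
\tau\tau'\Delta_k(K)=\frac1{k!}\Res_{z_1}\cdots\Res_{z_k}\prod_az_a^{n-1}\,V(z)V(z^{-1})\,\tau(t+u)\tau'(t-u).
\]
By the Cauchy identity, $\tau(t+u)\tau'(t-u)=\sum_\mu s_\mu(u)\,s_\mu(\tD)\tau\cdot\tau'$. Here $s_\mu(u)$ is the Schur function of $z_1^{-1},\dots,z_k^{-1}$, while $\prod_az_a^n$ is the Schur function of $z_1,\dots,z_k$ of shape $(n^k)$. Orthogonality of the characters of $GL_k$ leaves only the term $\mu=(n^k)$. This proves the first statement.

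Since $\pa^i\psi$ has order $i$, each $z^mB\psi'$ can be written uniquely as $A\psi-\eta$ with $\ord\eta<0$. By \eqref{bilKP}, $\Res A\psi\,\pa^j\psi^*=0$. As $\pa^j\psi^*$ has order $j$, the condition $\ord\eta\leq-k-1$ is equivalent to
\[
\Res z^mB\psi'\,\pa^j\psi^*=0,\qquad0\leq j<k.
\]
The condition $\ord A\psi\leq n-1$ is equivalent to $\ord B<k$. Thus $N(n-1,-k-1)$ is isomorphic to the null space of the matrix in $\Delta_k(K)$.
\end{proof}

\subsection{The essential bilinear equation of the KP hierarchy}
\begin{theorem}\label{thKP}
Let $\tau,\tau'$ be KP tau functions and $n,k\geq0$. The following are equivalent.
\begin{itemize}
\item[(a)] $s_{((n+1)^{k+1})}(\tD)\,\tau\cdot\tau'=0$ and $s_{(n^k)}(\tD)\,\tau\cdot\tau'\neq0$.
\item[(b)] After $\tau'$ is multiplied by a gauge factor of level $n+k+2$, there is a chain of minimal type $(n,k)$ from $\tau$ to $\tau'$.
\end{itemize}
\end{theorem}
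\begin{proof}
The expressions in (a) contain only $D_1,\dots,D_{n+k+1}$, so (a) is not affected by gauge factors of level $n+k+2$.

Assume (b). By Lemma \ref{chainKP}, $\rk K\leq k$, with equality if $nk>0$. If $nk=0$, then $F_{n,k}=\tau\tau'\ne0$. So (a) follows from Lemma \ref{lemrank}(i) and Proposition \ref{detKP}.

Assume (a). By Proposition \ref{detKP}, $N(n,-k-2)\neq0$ and $N(n-1,-k-1)=0$. Lemma \ref{lemrigid} gives operators $A$ and $B$ with
\[
z^mB\psi'=(1-g(z))A\psi,\qquad\ord A=n,\qquad g\in z^{-n-k-2}\C[[z^{-1}]].
\]
In particular $\ord B=k$. Multiply $\tau'$ by the gauge factor defined by $\sum_jc_jz^{-j}/j=\log(1-g)$, which has level $n+k+2$. Then $z^mB\psi'=A\psi$, and \eqref{bilKP} gives
\[
BK=A\Res\psi(t,z)\psi^*(y,z)=0.
\]
By Lemma \ref{lemrank}(ii), $\rk K\leq k$. Equality holds because $\Delta_k(K)\neq0$. Now (b) follows from Lemma \ref{chainKP}.
\end{proof}

The inequality in (a) only selects the minimal type, and it can be dropped.

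\begin{corollary}\label{corKP}
The ends of every chain of type $(n,k)$ satisfy \eqref{eqKP}. Conversely, if two KP tau functions satisfy \eqref{eqKP}, they are joined by a chain of type $(n,k)$ after $\tau'$ is multiplied by a gauge factor. In particular, two Lax operators are joined by such a chain if and only if they have tau functions satisfying \eqref{eqKP}.
\end{corollary}
\begin{proof}
A chain gives $\rk K\leq k$, hence $F_{n+1,k+1}=0$. Conversely, let $i\geq0$ be minimal with $F_{n-i,k-i}\neq0$. It exists and is at most $\min(n,k)$. Theorem \ref{thKP} gives a chain of type $(n-i,k-i)$, to which we add $i$ pairs of inverse steps.
\end{proof}

No Hirota equation of lower weight can play the same role. Here $D_j$ has weight $j$.

\begin{proposition}\label{optKP}
Let $P\ne0$ be a polynomial of weight at most $(n+1)(k+1)$ such that $P(D)\tau\cdot\tau'=0$ for the ends of every chain of type $(n,k)$. Then $P(D)$ is a constant multiple of $s_{((n+1)^{k+1})}(\tD)$.
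\end{proposition}
\begin{proof}
Write $P(D)=\sum_\mu a_\mu s_\mu(\tD)$, and take $\tau=s_\mu$ and $\tau'=1$. The space $U_{s_\mu}$ is spanned by the $z^j$ with $j\notin\{\mu_i-i:i\geq1\}$, and $U'=z^m\C[z]$. Hence $\rk K=\#\{i:\mu_i-i\geq m\}$, which is at most $k$ when $\mu_{k+1}\leq n$. For these $\mu$ we get $a_\mu=P(D)s_\mu\cdot1|_{t=0}=0$. Every other partition contains the rectangle $((n+1)^{k+1})$.
\end{proof}

\noindent{\bf Remark:} Let $S=\sum_j\psi_j\otimes\psi_j^*$ be the Fermionic operator of \cite{YC}. With $k+1$ variables $z_a$, the multiple residue in the proof of Proposition \ref{detKP} is, up to a constant, the Bosonic form of $S^{k+1}(\tau'\otimes\tau)$ at $y=t$. So \eqref{eqKP} is the lowest term of the identity $S^{k+1}(\tau'\otimes\tau)=0$ in \cite[Subsection 3.5]{YC}.

\subsection{Examples in the KP case}
For $(n,k)=(1,0)$, $(2,0)$ and $(1,1)$, equation \eqref{eqKP} reads
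\begin{gather*}
(D_1^2+D_2)\,\tau\cdot\tau'=0,\qquad(D_1^3+3D_1D_2+2D_3)\,\tau\cdot\tau'=0,\\
(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau'=0.
\end{gather*}
The gauge factor cannot be omitted. The pair $\tau=1$, $\tau'=e^{t_3}$ solves the first equation, but $e^{t_3}$ is not an eigenfunction of $L=\pa$.

The third equation is the polarization of the KP equation. It shows that the residue identity for the Schwarzian KP hierarchy in \cite{PZ} follows, up to gauge, from its first member.

\begin{corollary}
Let $\tau,\tau'$ be KP tau functions, and suppose that $f=\tau+\tau'$ satisfies $(D_1^4+3D_2^2-4D_1D_3)f\cdot f=0$. After $\tau'$ is multiplied by a gauge factor, every nonzero linear combination of $\tau$ and $\tau'$ is a tau function of the whole KP hierarchy.
\end{corollary}
\begin{proof}
The hypothesis is \eqref{eqKP} with $n=k=1$. After the gauge change, $U_\tau$ and $U_{\tau'}$ are hyperplanes in a common space $z^{-1}U_\sigma$. Hence $\tau/\sigma$ and $\tau'/\sigma$ are eigenfunctions of the tau function $\sigma$, and so are their linear combinations.
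\end{proof}

\section{The Darboux chains of the modified KP hierarchy}
We encode a tau pair by a subspace of $H\oplus\C$, on which $T_D$ and $T_I$ act by removing and adding one dimension. The method of Section 3 then applies.

\subsection{Darboux chains and graphs of functionals}
Let $(\tau_0,\tau_1)$ be a tau pair with $\Phi=\ell(\psi_0)$. The Taylor coefficients of $\tau_1\cdot(w,1)$ span the graph
\[
\Gamma=\{(u,\ell(u)):u\in U_{\tau_0}\}\subset H\oplus\C,
\]
which determines the pair up to a common scalar. For a second pair and $m=n-k$, put $\Gamma'=\{(z^mu,\ell'(u)):u\in U_{\tau_0'}\}$. Call a subspace \emph{admissible} if it is the graph of a nonzero functional on a point of the Grassmannian. A subspace obtained from $\Gamma$ by removing and adding finitely many dimensions is admissible exactly when it does not contain $e=(0,1)$ and does not lie in $H\oplus0$.

The nonconstant eigenfunctions of the pair are $\hat\Phi=\hat\ell(w)$, where $\hat\ell\notin\C\ell$ is a functional on $U_{\tau_0}$. By \cite[Subsections 4.1 and 4.2]{YC}, the operator $T_D(\hat\Phi)=(\hat\Phi^{-1})_x^{-1}\pa\hat\Phi^{-1}$ produces the pair $(\hat\Phi\tau_1,-\hat\Phi_x\tau_1^2/\tau_0)$, with wave function $z^{-1}T_Dw$. Since $T_D(1)=1$, the new graph, taken with $m=1$, lies in $\Gamma$. It is the hyperplane $\hat\ell=0$. So the steps $T_D$ are exactly the passages to admissible hyperplanes. The steps $T_I(\hat\Psi)=T_D(1/\hat\Psi)^{-1}$ are their inverses.

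Chains and minimal types are defined as before, with $T_D,T_I$ in place of $T_d,T_i$. Put
\[
\hat K(t,y)=\Res z^mw'(t,z)w^*(y,z)-1.
\]

\begin{lemma}\label{chainmKP}
If there is a chain of type $(n,k)$ from $(\tau_0,\tau_1)$ to $(\tau_0',\tau_1')$, then $\rk\hat K\leq k$. The converse holds if $n\neq k$ or $\mathcal L\neq\mathcal L'$.
\end{lemma}
\begin{proof}
Give $H\oplus\C$ the pairing $\langle(u,a),(v,b)\rangle=\Res uv+ab$. By \eqref{bilmKP}, the Taylor coefficients of $\tau_0\cdot(w^*,-1)$ lie in $\Gamma^\perp$. Their first components span $z^{-1}U_{\tau_1}^\perp=(\ker\ell)^\perp$, into which $\Gamma^\perp$ projects injectively. So they span $\Gamma^\perp$. This space contains $U_{\tau_0}^\perp\oplus0$ and a vector outside $H\oplus0$, whence $\Gamma^{\perp\perp}=\Gamma$. Therefore
\[
r:=\rk\hat K=\dim\Gamma'/\Gamma_0,\qquad\Gamma_0=\Gamma\cap\Gamma',
\]
and a chain forces $r\leq k$.

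Let $r\leq k$, so that $\dim\Gamma/\Gamma_0=r+m$. Choose $v\in\Gamma$ and $v'\in\Gamma'$ outside $H\oplus0$, and refine
\[
\Gamma\supset\Gamma_0+\C v\subset\Gamma_0+\C v+\C v'\supset\Gamma_0+\C v'\subset\Gamma'
\]
into steps of one dimension. There are $r+m$ steps down and $r$ steps up. All the spaces are admissible provided $e\notin\Gamma_0+\C v+\C v'$, and it suffices to arrange this.

If $e\notin\Gamma+\Gamma'$, any choice works. If $\Gamma_0\not\subset H\oplus0$, take $v=v'\in\Gamma_0$. Otherwise write $e=u+u'$ with $u\in\Gamma$ and $u'\in\Gamma'$. The classes of $u,u'$ modulo $\Gamma_0$ are unique and nonzero. If $r+m\geq2$, choose $v\notin\Gamma_0+\C u$. If $r\geq2$, choose $v'\notin\Gamma_0+\C u'$. In the remaining case $r=1$ and $m=0$. Then $\Gamma+\C e=\Gamma'+\C e$ and $\Gamma_0\subset H\oplus0$, so $U_{\tau_0}=U_{\tau_0'}$ and $\ker\ell=\ker\ell'$. Thus $w'$ is a constant multiple of $w$ and $\mathcal L=\mathcal L'$, which is excluded.
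\end{proof}

\subsection{The essential bilinear equation of the modified KP hierarchy}
Put
\begin{gather*}
G_{n,k}=s_{(n^{k+1})}(\tD)\,\tau_1\cdot\tau_0'-(-1)^ks_{((n+1)^k)}(\tD)\,\tau_0\cdot\tau_1',\\
\hat N=\{(Aw,\ Aw-z^mBw'):\ A,B\in\K[\pa],\ A(1)=B(1)\}.
\end{gather*}
The space $\hat N$ is stable under all $\pa_j$, because $1$ solves the linear systems of both $w$ and $w'$.

\begin{proposition}\label{detmKP}
For $n,k\geq0$ we have $G_{n,k}=\tau_0\tau_1'(\Phi'/\Phi)^k\Delta_{k+1}(\hat K)$, and $G_{n,k}=0$ if and only if $\hat N(n,-k-1)\neq0$. If $nk=0$, then $\hat N(n-1,-k)=0$.
\end{proposition}
\begin{proof}
Let $\gamma_{ij}=\Res z^m\pa^iw'\,\pa^jw^*$. Then
\[
\Delta_{k+1}(\hat K)=\det(\gamma_{ij}-\delta_{i0}\delta_{j0})_{i,j=0}^k=\det(\gamma_{ij})_{i,j=0}^k-\det(\gamma_{ij})_{i,j=1}^k.
\]
Insert \eqref{miura}, and remove the factors $\Phi,\Phi'$ by triangular row and column operations. By Proposition \ref{detKP}, the last two determinants are
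\[
\Big(\frac{\Phi}{\Phi'}\Big)^{k+1}\frac{s_{(n^{k+1})}(\tD)\,\tau_1\cdot\tau_0'}{\tau_1\tau_0'}\qquad\text{and}\qquad
\Big(-\frac{\Phi}{\Phi'}\Big)^{k}\frac{s_{((n+1)^k)}(\tD)\,\tau_0\cdot\tau_1'}{\tau_0\tau_1'}.
\]
Since $\Phi/\Phi'=\tau_1\tau_0'/(\tau_0\tau_1')$, the formula follows.

Write $z^mBw'=Aw-\eta$ with $\ord\eta<0$. By \eqref{bilmKP}, $\Res Aw\,\pa^jw^*=\delta_{j0}A(1)$. Also $\pa^jw^*$ has order $j-1$. So the conditions $A(1)=B(1)$ and $\ord\eta\leq-k-1$ together are equivalent to
\[
\Res z^mBw'\,\pa^jw^*=\delta_{j0}B(1),\qquad0\leq j\leq k,
\]
and $\ord Aw\leq n$ means $\ord B\leq k$. This is a linear system of equations for the coefficients of $B$, with determinant $\Delta_{k+1}(\hat K)$.

Finally, take an element of $\hat N(n-1,-k)$. If $n=0$, then $A=0$ and $\ord B\leq0$. If $k=0<n$, then $B=0$ and $\ord A\leq0$. In both cases $A(1)=B(1)$ gives $A=B=0$.
\end{proof}

\begin{theorem}\label{thmKP}
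Let $(\tau_0,\tau_1)$ and $(\tau_0',\tau_1')$ be tau pairs and $n,k\geq0$. If $n=k$, assume that $\mathcal L\neq\mathcal L'$. The following are equivalent.
\begin{itemize}
\item[(a)] $G_{n,k}=0$, and $G_{n-1,k-1}\neq0$ if $nk>0$.
\item[(b)] After $(\tau_0',\tau_1')$ is multiplied by a gauge factor of level $n+k+1$, there is a chain of minimal type $(n,k)$ from $(\tau_0,\tau_1)$ to $(\tau_0',\tau_1')$.
\end{itemize}
\end{theorem}
\begin{proof}
Condition (a) contains only $D_1,\dots,D_{n+k}$, so these gauge factors do not affect it. Lemmas \ref{chainmKP} and \ref{lemrank}(i) and Proposition \ref{detmKP} show that (b) implies (a).

Assume (a). Then $\hat N(n,-k-1)\neq0$ and $\hat N(n-1,-k)=0$. Lemma \ref{lemrigid} gives
\[
z^mBw'=(1-g)Aw,\qquad A(1)=B(1),\qquad\ord B=k,\qquad g\in z^{-n-k-1}\C[[z^{-1}]].
\]
A gauge factor of level $n+k+1$ removes $1-g$. Then \eqref{bilmKP} gives $B\hat K=A(1)-B(1)=0$, so $\rk\hat K\leq k$. By Lemma \ref{chainmKP} there is a chain of type $(n,k)$. A chain of type $(n-1,k-1)$ would give $\Delta_k(\hat K)=0$, that is, $G_{n-1,k-1}=0$. So the type is minimal.
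\end{proof}

\begin{corollary}\label{cormKP}
Two Lax operators of the modified KP hierarchy are joined by a chain of type $(n,k)$ if and only if they have tau pairs satisfying \eqref{eqmKP}.
\end{corollary}
\begin{proof}
A chain gives $\rk\hat K\leq k$, hence $G_{n,k}=0$. The converse is trivial if $n=k$ and $\mathcal L=\mathcal L'$. Otherwise take the largest $i\leq\min(n,k)$ with $G_{n-i,k-i}=0$, apply Theorem \ref{thmKP}, and add $i$ pairs of inverse steps.
\end{proof}

\subsection{Examples in the modified KP case}
For $(n,k)=(1,0)$, $(0,1)$ and $(1,1)$, equation \eqref{eqmKP} reads
\begin{gather*}
D_1\tau_1\cdot\tau_0'=\tau_0\tau_1',\qquad D_1\tau_0\cdot\tau_1'=-\tau_1\tau_0',\\
(D_1^2+D_2)(\tau_0\cdot\tau_1'+\tau_0'\cdot\tau_1)=0.
\end{gather*}
With $\hat\Phi=\tau_0'/\tau_1$, the first equation is the formula $\tau_1'=-\hat\Phi_x\tau_1^2/\tau_0$ for $T_D$. Theorem \ref{thmKP} says that this first order relation between two tau pairs already forces $\hat\Phi$ to be an eigenfunction, up to a gauge factor of level $2$.

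\section{The Darboux chains of the BKP hierarchy}
Here the rank of the kernel is computed with neutral Fermions, and the Hirota expression appears as a pairing of two pure spinors. The main theorem and examples follow.

\subsection{Darboux chains in the Fermionic picture}
Let $X(z)=\sum_iX_iz^i=e^{\xi(t,z)}e^{-2\xi(\tilde\pa,z^{-1})}$, which is $\sqrt2$ times the neutral Fermion field of \cite{YC}. For $u,v\in H$ put
\[
X_u=\Res z^{-1}u(-z)X(z),\qquad(u,v)=\Res z^{-1}u(z)v(-z).
\]
Then $[X_i,X_j]_+=2(-1)^i\delta_{i,-j}$ and $[X_u,X_v]_+=2(u,v)$. By \cite[Subsection 5.1]{YC}, a Darboux step replaces $\tau$ by a nonzero $X_v\tau$ with $v\in H$, and this is again a tau function. The \emph{distance} from $\tau$ to $\tau'$ is the least number of steps, possibly infinite, taking $\tau$ to a constant multiple of $\tau'$. Put
\[
K_B(t,y)=\Res z^{-1}\psi'(t,z)\psi(y,-z).
\]

\begin{lemma}\label{chainBKP}
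The distance from $\tau$ to $\tau'$ equals $\rk K_B-1$. In particular it is symmetric.
\end{lemma}
\begin{proof}
Expand $\tau=\sum_a\tau_at^a$ and $\tau\psi=\sum_au_a(z)t^a$, and let $U$ be the span of the $u_a$. The identity \eqref{bilBKP} says that $X_{u_a}\tau=\tau_a\tau$. So there is a nonzero functional $\ell$ on $U$ with $X_u\tau=\ell(u)\tau$, and consequently $(u,v)=\ell(u)\ell(v)$ on $U$. Put $I=\ker\ell$. Since
\begin{equation}\label{KB}
\tau'(t)\tau(y)K_B=\sum_ay^aX_{u_a}\tau',
\end{equation}
we have $\rk K_B=\dim X_U\tau'$. If $u\in U$ and $X_u\tau'=0$, then $\ell(u)^2=X_u^2=0$. Hence $\rk K_B=d+1$, where $d=\dim X_I\tau'$.

If $\tau'=X_{v_n}\cdots X_{v_1}\tau$, then $X_I\tau'$ lies in the span of the $n$ vectors obtained by omitting one factor. So the distance from $\tau$ to $\tau'$ is at least $d$.

Suppose $0<d<\infty$, and choose $u\in I$ with $\sigma=X_u\tau'\neq0$. Then $X_I\sigma=X_uX_I\tau'$, and $X_u$ kills $\sigma\in X_I\tau'$. So one step from $\tau'$ lowers $d$.

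If $d=0$, then \eqref{KB} shows that $K_B$ does not depend on $y$, and setting $y=t$ gives $K_B=1$. Thus $\Res z^{-1}(\psi'-\psi)(t,z)\,\pa^j\psi(t,-z)=0$ for all $j\geq0$. As $\psi'-\psi$ has negative order, it vanishes, and $\tau'/\tau$ is constant.

So the distance from $\tau'$ to $\tau$ is at most $d$. Exchanging $\tau$ and $\tau'$ transposes $K_B$ and preserves its rank, and the lemma follows.
\end{proof}

\subsection{Staircase Schur polynomials and pure spinors}
The symmetric form $(\,,)$ is also defined on $M$, with values in $\K$, because the exponentials cancel. It is nondegenerate on the space
\[
\mathcal V_n=\{\chi\in M:\ord\chi\leq n\}/\{\chi\in M:\ord\chi\leq-n-1\}
\]
of dimension $2n+1$. Let $\mathcal W_n\subset\mathcal V_n$ be the image of $\{A\psi:\ord A\leq n\}$, which has dimension $n+1$. By \eqref{bilBKP},
\begin{equation}\label{form}
(A_1\psi,A_2\psi)=A_1(1)A_2(1),\qquad A_1,A_2\in\K[\pa].
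\end{equation}
Hence $\mathcal I_n=\mathcal W_n^\perp$ is the hyperplane $A(1)=0$ of $\mathcal W_n$, and it consists of all the isotropic vectors of $\mathcal W_n$. Define $\mathcal W_n'$ and $\mathcal I_n'$ from $\tau'$, and put $E_n=s_{\delta_n}(\tD)\,\tau\cdot\tau'$.

For a strict partition $\mu$, the polynomial $Q_\mu=X_{\mu_1}\cdots X_{\mu_{l(\mu)}}1$ is a Schur $Q$-polynomial \cite{You}. These form a basis of $\C[t_1,t_3,\dots]$, and they satisfy the classical identities (see \cite[III.8]{Mac} and \cite{Pr})
\begin{gather}
Q_\mu(2\tilde\pa)Q_\nu|_{t=0}=2^{l(\mu)}\delta_{\mu\nu},\qquad Q_{\delta_n}(2t)=2^ns_{\delta_n}(t),\label{Q1}\\
Q_{\delta_n}(t+y)=\sum_{\mu\sqcup\nu=\delta_n}Q_\mu(t)Q_\nu(y).\label{Q2}
\end{gather}
Here $\mu\sqcup\nu=\delta_n$ means that the parts of $\mu$ and $\nu$ are complementary subsets of $\{1,\dots,n\}$. Identity \eqref{Q2} is Poincar\'e duality for the maximal orthogonal Grassmannian.

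\begin{proposition}\label{detBKP}
The conditions $E_n=0$, $\ \mathcal I_n\cap\mathcal I_n'\neq0$ and $\Delta_{n+1}(K_B)=0$ are equivalent.
\end{proposition}
\begin{proof}
The determinant $\Delta_{n+1}(K_B)$ is the Gram determinant of the pairing between $\mathcal W_n'$ and $\mathcal W_n$. It vanishes exactly when $\mathcal W_n\cap\mathcal I_n'\neq0$. Since $\mathcal I_n'$ is isotropic, $\mathcal W_n\cap\mathcal I_n'=\mathcal I_n\cap\mathcal I_n'$. So the last two conditions are equivalent.

Let the $X_i$ now act on $\K[[y]]$ in the variables $y$, and put $\beta(f,f')=s_{\delta_n}(\tD_y)f\cdot f'|_{y=0}$. By \eqref{Q1} and \eqref{Q2}, $\beta(Q_\mu,Q_\nu)=(-1)^{|\nu|}$ if $\mu\sqcup\nu=\delta_n$, and $\beta(Q_\mu,Q_\nu)=0$ otherwise. So $\beta$ descends to a nondegenerate form on the quotient $\mathcal S$ of $\K[[y]]$ by the closed span of the $Q_\mu$ with $\mu_1>n$.

For $j\geq1$, let $\mu_{>j}$ be the number of parts of $\mu$ greater than $j$. The anticommutation relations give $X_0Q_\mu=(-1)^{l(\mu)}Q_\mu$ and
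\[
X_jQ_\mu=(-1)^{\mu_{>j}}Q_{\mu\cup j}\quad(j\notin\mu),\qquad X_{-j}Q_\mu=2(-1)^{j+\mu_{>j}}Q_{\mu\setminus j}\quad(j\in\mu),
\]
with zero in the other cases. Thus the $X_i$ with $|i|\leq n$ act irreducibly on $\mathcal S$, and those with $i>n$ act as zero. Moreover
\begin{equation}\label{adj}
\beta(X_if,f')=(-1)^n\beta(f,X_if'),\qquad|i|\leq n.
\end{equation}
Indeed, on basis vectors $Q_\mu,Q_\nu$ both sides vanish together. When they do not vanish, we have $l(\mu)+l(\nu)=n$ for $i=0$ and $\mu_{>j}+\nu_{>j}=n-j$ for $i=\pm j$, which gives the sign.

For $\chi=ue^\xi$ representing an element of $\mathcal V_n$, let $X_\chi$ be the operator $X_u$ on $\mathcal S$. Take $f=\tau(t+y)$ and $f'=\tau'(t+y)$. Their classes in $\mathcal S$ are nonzero, and $\beta(f,f')=E_n$. Apply $A$ to the second factor in \eqref{bilBKP}, and then evaluate the two factors at $t+y$ and $t$. This gives $X_{A\psi}f=A(1)f$. So $\mathcal W_n$ acts on $f$ by scalars, $\mathcal I_n$ kills $f$, and $\mathcal I_n'$ kills $f'$.

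We finish with the usual argument for pure spinors \cite{Ch}. If $0\neq\chi\in\mathcal I_n\cap\mathcal I_n'$, choose $\chi_1\in\mathcal V_n$ with $[X_\chi,X_{\chi_1}]_+=1$. Then $f=X_\chi X_{\chi_1}f$, and \eqref{adj} gives $\beta(f,f')=0$. If $\mathcal I_n\cap\mathcal I_n'=0$, then $\mathcal V_n=\mathcal I_n'\oplus\mathcal W_n$. Since $f$ generates $\mathcal S$, moving the factors from $\mathcal W_n$ to the right shows that $\mathcal S=\K f+X_{\mathcal I_n'}\mathcal S$. The nonzero functional $\beta(\cdot,f')$ vanishes on the second summand by \eqref{adj}. Hence $\beta(f,f')\neq0$.
\end{proof}

\subsection{The essential bilinear equation of the BKP hierarchy}
\begin{theorem}\label{thBKP}
Let $\tau,\tau'$ be BKP tau functions and $n\geq0$. The following are equivalent.
\begin{itemize}
\item[(a)] $s_{\delta_{n+1}}(\tD)\,\tau\cdot\tau'=0$ and $s_{\delta_n}(\tD)\,\tau\cdot\tau'\neq0$.
\item[(b)] After $\tau'$ is multiplied by a gauge factor of level $2n+3$, the distance from $\tau$ to $\tau'$ is exactly $n$.
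\end{itemize}
\end{theorem}
\begin{proof}
Condition (a) contains only $D_1,\dots,D_{2n+1}$, so these gauge factors do not affect it. Lemmas \ref{chainBKP} and \ref{lemrank}(i) and Proposition \ref{detBKP} show that (b) implies (a).

Assume (a), and let $N=\{(A\psi,A\psi-B\psi'):A,B\in\K[\pa]\}$. For every $p\geq0$,
\[
N(p,-p-1)\cong\mathcal W_p\cap\mathcal W_p'=(\mathcal I_p+\mathcal I_p')^\perp,
\]
and this space has dimension $1+\dim(\mathcal I_p\cap\mathcal I_p')$. By Proposition \ref{detBKP}, $\dim N(n,-n-1)=1$ and $\dim N(n+1,-n-2)\geq2$. So there is a nonzero $(\phi,\eta)\in N(n,-n-2)$, and it spans $N(n,-n-1)$. Write $\phi=A\psi$ and $\phi'=\phi-\eta=B\psi'$. We have $\phi\neq0$, since a nonzero $B\psi'$ cannot have negative order. If $\ord\phi<n$, then $(\pa\phi,\pa\eta)$ would be a second independent element of $N(n,-n-1)$. Therefore
\[
\ord\phi=n,\qquad N(n-1,-n-1)=0.
\]

Lemma \ref{lemrigid} requires one more order of approximation, which the form supplies. The classes of $\phi$ and $\phi'$ in $\mathcal V_n$ agree, so $A(1)^2=B(1)^2$ by \eqref{form}. This value is nonzero because $\mathcal I_n\cap\mathcal I_n'=0$. Rescale so that $A(1)=1$. Then $B(1)=\pm1$, and \eqref{form} gives
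\begin{equation}\label{iso}
(\pa^i\phi,\pa^j\phi)=(\pa^i\phi',\pa^j\phi')=\delta_{i0}\delta_{j0}.
\end{equation}
In particular $(\pa\phi+\pa\phi',\pa\eta)=0$. The first argument has order exactly $n+1$, so $\pa\eta$ cannot have order $-n-1$. Hence $(\phi,\eta)\in N(n,-n-3)$. Lemma \ref{lemrigid} with $\kappa=2$ now gives
\[
\phi'=h(z)\phi,\qquad h\in1+z^{-2n-3}\C[[z^{-1}]].
\]

Put $\chi=(h(z)h(-z)-1)\phi$. By \eqref{iso}, $(\chi,\pa^j\phi)=0$ for all $j\geq0$. The $\pa^j\phi$ take every order $\geq n$, while $\ord\chi<-n$. So $\chi=0$, that is, $\log h$ is odd. A gauge factor of level $2n+3$ therefore removes $h$.

Now $B\psi'=A\psi$ with $\ord B=n$, and \eqref{bilBKP} gives $BK_B=A(1)=1$. Thus $\pa B$ kills $K_B$, and $\rk K_B\leq n+1$ by Lemma \ref{lemrank}(ii). Equality holds because $\Delta_{n+1}(K_B)\neq0$. By Lemma \ref{chainBKP} the distance is $n$.
\end{proof}

\begin{corollary}\label{corBKP}
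Two Lax operators of the BKP hierarchy are joined by at most $n$ Darboux steps if and only if they have tau functions satisfying \eqref{eqBKP}. Up to a constant, \eqref{eqBKP} is the only Hirota equation of weight at most $(n+1)(n+2)/2$ which holds for all pairs at distance at most $n$.
\end{corollary}
\begin{proof}
Distance at most $n$ gives $\Delta_{n+2}(K_B)=0$, hence $E_{n+1}=0$. Conversely, $E_0=\tau\tau'\neq0$, so Theorem \ref{thBKP} applies to the least $i\leq n$ with $E_{i+1}=0$.

For the second statement write $P(D)=\sum_\mu a_\mu Q_\mu(2\tD)$. If $l(\mu)\leq n$, then $Q_\mu$ and $1$ are at distance at most $n$, and \eqref{Q1} gives $a_\mu=0$. The unique strict partition of least weight with more than $n$ parts is $\delta_{n+1}$.
\end{proof}

\subsection{Examples in the BKP case}
For $n=1$ and $n=2$, equation \eqref{eqBKP} reads
\[
(D_1^3-D_3)\,\tau\cdot\tau'=0,\qquad(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5)\,\tau\cdot\tau'=0.
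\]
The first is the lowest equation of the modified BKP hierarchy \cite{JM}. For two BKP tau functions it therefore implies that whole hierarchy, up to gauge. The second is the polarization of the BKP equation. So if the sum of two BKP tau functions solves the first BKP equation, their Lax operators are joined by at most two Darboux steps.

\section{Conclusions and Discussions}
Theorems \ref{thKP}, \ref{thmKP} and \ref{thBKP} answer the question in \cite{YC} about essential bilinear equations, for chains of every length in the three hierarchies. One of the equations \eqref{eqKP}--\eqref{eqBKP} is necessary and, up to gauge, sufficient for a chain to exist. The preceding equation in the same family decides whether the chain can be shortened. In the theorems the gauge factor involves exactly the times beyond those on which the equation can depend, so it cannot be restricted further.

Our results concern formal power series, and they assume that both ends solve the whole hierarchy. The second assumption cannot simply be omitted, since one equation says nothing about the dependence on the higher times. It enters the rigidity lemma through the Miwa shift, which contains all the flows while raising the order by a bounded amount. The multi-component KP and Toda hierarchies have similar shifts, and we leave open whether their Darboux chains can be characterized in the same way.

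\end{document}
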